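# Sublogarithmic Guarantees for 2-Opt and Insertion in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two classical heuristics for the traveling salesperson problem on $n$ points in Euclidean space: 2-Opt, and insertion of the points in an arbitrary order. Since 1994, both approximation ratios have been known to lie between $\Omega(\log n/\log\log n)$ and $O(\log n)$ in every fixed dimension $D\ge 2$. For 2-Opt, this gap was later closed in the plane, by an argument that relies on planarity. For insertion, it remained open even there.

We close both gaps. Each heuristic has approximation ratio $\Theta(\log n/\log\log n)$ in every dimension $D\ge2$, with constants that do not depend on $D$. The upper bound for 2-Opt extends to doubling metrics. Our proofs adapt a trade-off between widely spaced thresholds that Baligács recently used for online graph exploration.

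## 1 Introduction

A common way to find a short tour through a set of points is to add the points one at a time and then to improve the result by local exchanges. The standard rules for these two steps, insertion and 2-Opt, are among the oldest heuristics for the traveling salesperson problem (TSP). We determine their worst-case quality on Euclidean inputs.

An instance is a metric space $(V,d)$ on $n$ points, and $\mathrm{OPT}$ is the length of a shortest tour. The instance is *Euclidean* if $V\subseteq\mathbb R^D$ and $d$ is the Euclidean distance. A tour is *$k$-optimal* if it cannot be shortened by exchanging at most $k$ edges, and the *$k$-Opt* heuristic performs such exchanges until it reaches a $k$-optimal tour. An *insertion heuristic* processes the points in some order, starting with a loop at the first point. For each further point $v$, it replaces a tour edge $xy$ minimizing $d(x,v)+d(v,y)-d(x,y)$ by the edges $xv$ and $vy$. The *approximation ratio* is the largest possible quotient of the output length and $\mathrm{OPT}$, over all instances and all starting tours or insertion orders.

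We address the following question.

**Question 1.** *Are the Euclidean approximation ratios of 2-Opt and of insertion logarithmic in $n$?*

In 1977, Rosenkrantz, Stearns, and Lewis [RSL77] proved that every insertion order has ratio at most $\lceil\log_2 n\rceil+1$. Azar [Aza94] and Bafna, Kalyanasundaram, and Pruhs [BKP94] gave planar point sets and orders with ratio $\Omega(\log n/\log\log n)$. For 2-Opt, Chandra, Karloff, and Tovey [CKT99] proved a lower bound of $\Omega(\log n/\log\log n)$ in the plane. They also proved an upper bound of $O(\log n)$ in $\mathbb R^D$, with a constant depending on the dimension and the norm.

Brodowsky and Hougardy [BH21] showed that the lower bound for 2-Opt is tight in the plane. With Zhong [BHZ23], they proved that the planar ratio of $k$-Opt is $\Theta(\log n/\log\log n)$ for every fixed $k\ge2$ and every $p$-norm with $1\le p<\infty$. Their upper bound works with crossing-free tours and planar duality, which are unavailable in higher dimensions. To our knowledge, $O(\log n)$ remained the best bound for 2-Opt for every $D\ge3$, and for insertion for every $D\geq 2$.

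We show that neither ratio is logarithmic, in any dimension.

**Theorem 2.** *On Euclidean instances of arbitrary dimension, every 2-optimal tour has length $O(\log n/\log\log n)\cdot\mathrm{OPT}$. On instances from a $D$-dimensional normed space, or of doubling dimension $D$, the ratio is $O(\log n/\log\log n)+2^{O(D)}$. All hidden constants are absolute.*

**Theorem 3.** *On Euclidean instances of arbitrary dimension, every insertion order yields a tour of length $O(\log n/\log\log n)\cdot\mathrm{OPT}$. The hidden constant is absolute.*

The planar lower bounds apply in every dimension $D\ge 2$, and $k$-optimal tours are 2-optimal. Hence the Euclidean ratio is $\Theta(\log n/\log\log n)$ for insertion and for $k$-Opt with any fixed $k\geq2$.

The plan of both proofs comes from Baligács's analysis of online graph exploration [Bal26]. She spaces length thresholds by a factor $b$ that grows with $n$ and splits the cost into two parts. One part is $O(\mathrm{OPT})$ per threshold. The other loses a factor depending on $b$, but is paid only once over all thresholds. We find such a split for the two heuristics.

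**Further related work.** Klimm [Kli26] obtained the same exploration bound with a similar choice of thresholds, and exploration has since been shown to admit a constant competitive ratio [BCZ26]. Christodoulou and Sgouritsa [CS17] earlier used a coarse hierarchy to obtain a ratio of $O(\log n/\log\log n)$ for universal TSP on the grid. In general metrics, the ratio of 2-Opt is $\sqrt{n/2}$ [HZZ20], so Theorem 2 needs some geometric assumption.

Our main tool, Lemma 6, says that a short curve looks like a line at most locations and scales. This principle is due to Jones [Jon90]. It was extended to $\mathbb R^D$ by Okikiolu [Oki92], to Hilbert space by Schul [Sch07], and to metric settings by David and Schul [DS21]. We need only a weak counting version, which we prove directly for all metrics. The distinction in that proof between one bent arc and two separate arcs follows [Oki92, Sch07].

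**Outline.** Section 2 defines flat and rough points and bounds the number of rough ones. Section 3 proves Theorem 2. Section 4 proves Theorem 3, where the additional difficulty is that later insertions destroy edges of the tour.

## 2 The decomposition

### 2.1 Preliminaries and notation

Logarithms are binary unless a base is given, and balls $B(p,R)$ are closed. A set is *$r$-separated* if its points have pairwise distance greater than $r$. An *$r$-net* of $S$ is a maximal $r$-separated subset of $S$, so every point of $S$ is within distance $r$ of it. Shortcutting an optimal tour gives the following.

**Observation 4.** *For $0<r\le\mathrm{OPT}$, an $r$-separated subset of $V$ has at most $\mathrm{OPT}/r$ points.*

We regard $V$ as a subset of a normed space with one unused coordinate. For Euclidean instances, this is Euclidean $\mathbb R^{D+1}$. Otherwise, we use the isometric embedding $v\mapsto((d(v,x))_{x\in V},0)$ into $\ell_\infty^{n+1}$. We write $d$ for distances in this space as well.

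Draw an optimal tour with straight segments. At its starting point, attach two segments of length $3\,\mathrm{OPT}$ in the two directions of the unused coordinate. Traversing the first segment, the tour, and the second segment gives a unit-speed curve $\gamma$ on $[0,L]$, where $L=7\,\mathrm{OPT}$. Both ends of $\gamma$ have distance at least $3\,\mathrm{OPT}$ from $V$. Let $\Gamma$ be its image. For each $p\in V$, fix $t_p$ with $\gamma(t_p)=p$.

**Definition 5.** Let $0<R\le\mathrm{OPT}$ and $a\ge2$. A point $p\in V$ is *$(R,a)$-flat* if there is a map $\varphi\colon\Gamma\cap B(p,R)\to\mathbb R$ such that
$$\bigl|\,|\varphi(x)-\varphi(y)|-d(x,y)\bigr|\le R/a\qquad\text{for all }x,y\in\Gamma\cap B(p,R).$$
Otherwise, $p$ is *$(R,a)$-rough*.

### 2.2 Counting rough points

**Lemma 6.** *Let $\mathcal R\subseteq(0,\mathrm{OPT}]$ be a finite set of radii, any two of which differ by a factor of at least 2. For each $R\in\mathcal R$, let $A_R$ be an $(R/a)$-separated set of $(R,a)$-rough points. Then*
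$$\sum_{R\in\mathcal R}R\,|A_R|=O(a^2\log a)\cdot\mathrm{OPT}.$$

*Proof.* We use two pseudometrics on $[0,L]$, given for $t\le t'$ by
$$\rho_1(t,t')=d(\gamma(t),\gamma(t')),\qquad \rho_2(t,t')=\operatorname{diam}\gamma([t,t']).$$
They satisfy $\rho_1\le\rho_2\le|t-t'|$. Fix $\rho\in\{\rho_1,\rho_2\}$, and measure distances and diameters in $[0,L]$ by $\rho$.

For $U\subseteq[0,L]$, let $h_\delta(U)$ be the infimum of $\sum_j\operatorname{diam}C_j$ over finite covers of $U$ by sets $C_j$ of diameter at most $\delta$. The function $h(\delta):=h_\delta([0,L])$ is non-increasing and takes values in $[0,L]$. We need three facts.

(i) If $I$ is an interval containing $t$ and $t'$, then $h_\delta(I)\ge\rho(t,t')$. Indeed, $\rho(t,\cdot)$ attains every value of $[0,\rho(t,t')]$ on $I$, and it maps $C_j$ into an interval of length $\operatorname{diam}C_j$.

(ii) On sets at pairwise distance greater than $\delta$, the function $h_\delta$ is additive, since no $C_j$ meets two of them.

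(iii) If $2\delta\le R$ and the sets $U_1,\dots,U_m$ have diameter at most $19R$ and pairwise distance greater than $\delta$, then
$$h(\delta)-h(20R)\ge\sum_i\bigl(h_\delta(U_i)-\operatorname{diam}U_i-2\delta\bigr).$$
To see this, take a cover of $[0,L]$ by sets of diameter at most $\delta$. For each $i$, replace the sets meeting $U_i$ by their union, which has diameter at most $\operatorname{diam}U_i+2\delta\le 20R$.

For $R\in\mathcal R$, put $\delta=R/(200a)$ and $\Delta_R=h(\delta)-h(20R)$. Call $p\in V$ *$\rho$-wasteful* at radius $R$ if some nonempty set $U_p$ contained in the $\rho$-ball of radius $4R$ around $t_p$ satisfies
$$h_\delta(U_p)\ge\operatorname{diam}U_p+3\delta.$$

*Step 1: few points are wasteful.* Let $A$ be the set of $\rho$-wasteful points of $A_R$, and identify each $p$ with $t_p$. Choose a $9R$-net $Z$ of $A$ with respect to $\rho$. Applying (iii) to the sets $U_z$ with $z\in Z$ gives $\delta|Z|\le\Delta_R$.

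For $p\in A$, let $I_p$ be the interval from $t_p$ to the first later parameter at distance $10\delta$ from $t_p$. These intervals have pairwise distance greater than $180\delta$. Assign each $p\in A$ to a point of $Z$ within distance $9R$, and let $U'_z$ be the union of the intervals of the $m_z$ points assigned to $z$. Then $\operatorname{diam}U'_z\le19R$, and $h_\delta(U'_z)\ge10\delta m_z$ by (i) and (ii). Now (iii) gives
$$10\delta|A|\le\Delta_R+20R|Z|\le(1+20R/\delta)\,\Delta_R.$$
Thus $R|A|=O(a^2)\Delta_R$.

Split $\mathcal R$ into $O(\log a)$ classes such that, within a class, the intervals $[R/(200a),20R]$ are disjoint. Within a class, the values $\Delta_R$ sum to at most $L$. Hence the points that are wasteful for $\rho_1$ or $\rho_2$ satisfy the claimed bound. It remains to show that a point $p$ that is wasteful for neither is $(R,a)$-flat.

*Step 2: the arc through $p$ is almost straight.* Let $I=[t^-,t^+]$ be the maximal interval containing $t_p$ with $\gamma(I)\subseteq B(p,2R)$. Both $\gamma(t^-)$ and $\gamma(t^+)$ have distance exactly $2R$ from $p$. Put $K=\operatorname{diam}\gamma(I)\le4R$.

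Since $p$ is not $\rho_2$-wasteful, $I$ has a finite cover by sets of $\rho_2$-diameter at most $\delta$ whose diameters sum to less than $K+3\delta$. Replacing a set by the smallest closed interval containing it preserves its $\rho_2$-diameter. After shrinking these intervals, we may assume that they subdivide $I$. One additional cut increases the sum of diameters by at most $\delta$. For any $\tau_0\le\dots\le\tau_m$ in $I$, cutting at $\tau_1,\dots,\tau_{m-1}$ therefore shows
$$\sum_{i=1}^m\rho_1(\tau_{i-1},\tau_i)\le K+(m+2)\delta.\tag{1}$$

Choose $\alpha\le\beta$ in $I$ with $\rho_1(\alpha,\beta)=K$. For $t\in I$, let $\bar t$ be the number in $[\alpha,\beta]$ closest to $t$, and put $\psi(t)=\rho_1(\alpha,\bar t)$. By (1) with $m=2$, we have $\rho_1(t,\bar t)\le4\delta$. For $t\le t'$, (1) with $m=3$ gives
$$\psi(t)+\rho_1(\bar t,\bar t')+\rho_1(\bar t',\beta)\le K+5\delta\le\psi(t')+\rho_1(\bar t',\beta)+5\delta.$$
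Also, $\psi(t')-\psi(t)\le\rho_1(\bar t,\bar t')$ by the triangle inequality. Together,
$$|\psi(t')-\psi(t)-\rho_1(t,t')|\le13\delta\qquad\text{for all }t\le t'\text{ in }I.\tag{2}$$
Applying (2) to the three pairs among $t^-,t_p,t^+$ yields $\rho_1(t^-,t^+)\ge4R-39\delta$.

*Step 3: there is no second arc.* Suppose that some $x\in\Gamma\cap B(p,R)$ has distance greater than $44\delta$ from $\gamma(I)$. Follow $\gamma$ from $x$ until it first reaches distance $42\delta$ from $x$, and let $J$ be the corresponding interval. With respect to $\rho_1$, the set $I\cup J$ lies within distance $2R$ of $t_p$, so its diameter is at most $4R$. By (i) and (ii),
$$h_\delta(I\cup J)\ge4R-39\delta+42\delta=4R+3\delta.$$
This makes $p$ wasteful for $\rho_1$, a contradiction.

Hence every $x\in\Gamma\cap B(p,R)$ is within distance $44\delta$ of $\gamma(t)$ for some $t\in I$. Set $\varphi(x)=\psi(t)$. By (2), the error of $\varphi$ is at most $13\delta+88\delta\le R/a$. ∎

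**Comparison to Threshold-hDFS.** In [Bal26], the edges joining the components of one threshold are charged to spanning tree edges of the same weight class, so different thresholds charge different parts of the optimum. The increments $\Delta_R$ play that role here. The remaining cost in [Bal26] is that of one tour per threshold, and it must be measured in unrounded lengths to avoid a factor of $b$. The same care is needed at our flat points, where we add up actual lengths along a line. Unlike in exploration, our thresholds occur only in the analysis.

## 3 Analysis of 2-Opt

For an integer $s\ge2$, an *$s$-star* consists of points $o,y_1,\dots,y_s\in V$ such that, for some $r>0$,
$$d(o,y_i)\le r\quad\text{and}\quad d(y_i,y_j)\ge(2-1/s)\,r\qquad\text{for all }i\ne j.$$
The goal of this section is the following bound.

**Theorem 7.** *If $(V,d)$ contains no $s$-star, then for every $b\ge2$, every 2-optimal tour has length at most $\bigl(16\log_bn+O(s^5b^3)\bigr)\,\mathrm{OPT}$.*

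For large $n$, take $b=(\log n)^{1/12}$. Then $s^5b^3\le s^{10}+\sqrt{\log n}$, so the ratio is
$$O(\log n/\log\log n+s^{10}).\tag{3}$$
Theorem 2 follows from (3) and the next observation.

### 3.1 Stars and crowded edges

**Observation 8.** *Euclidean instances contain no 4-star. Instances from a $D$-dimensional normed space contain no $3^D$-star. Instances of doubling dimension $D$ contain no $s$-star with $s>2^D$.*

*Proof.* A Euclidean 4-star would give
$$6\,(7/4)^2r^2\le\sum_{i<j}\|y_i-y_j\|^2\le4\sum_i\|y_i-o\|^2\le16r^2,$$
which is false. In a normed space, the open balls of radius $3r/4$ around the $y_i$ are disjoint and lie in $B(o,7r/4)$, so $s\le(7/3)^D$. In doubling dimension $D$, the ball $B(o,r)$ is by definition covered by at most $2^D$ balls of radius $r/2$. Each of these contains at most one $y_i$. ∎

Fix an instance without an $s$-star and an oriented 2-optimal tour. We call $x$ the *tail* and $y$ the *head* of an edge $(x,y)$. By 2-optimality, any two distinct edges $(x,y)$ and $(x',y')$ satisfy
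$$d(x,y)+d(x',y')\le d(x,x')+d(y,y').\tag{4}$$
For consecutive edges, this holds with equality.

The *thresholds* are the values $W=\mathrm{OPT}/(2b^j)$ with $0\le j<\lceil\log_bn\rceil$. Let $E_W$ be the set of tour edges with length in $(W/b,W]$. No edge is longer than $\mathrm{OPT}/2$. Thus each edge outside these sets has length at most $\mathrm{OPT}/(2n)$, and together they contribute at most $\mathrm{OPT}/2$.

**Lemma 9.** *For every $o\in V$, only $O(s^2\log b)$ edges of $E_W$ have their tail within distance $W/(6sb)$ of $o$.*

*Proof.* Put $\eta=1/(6s)$. Cover $(W/b,W]$ by $O(s\log b)$ ranges $((1-\eta)r,r]$ with $r\ge W/b$, and consider the edges in question from one range. Their tails lie within distance $\eta r$ of $o$, so their heads lie within distance $(1+\eta)r$ of $o$. By (4), any two heads have distance at least
$$2(1-\eta)r-2\eta r\ge(2-1/s)(1+\eta)r.$$
As there is no $s$-star, the range contains fewer than $s$ such edges. ∎

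### 3.2 Rough cost and flat cost

Put $a=12sb$. An edge of $E_W$ is *flat* if its tail is $(2W,a)$-flat, and *rough* otherwise.

**Lemma 10.** *The rough edges of all thresholds have total length $O(s^5b^3)\cdot\mathrm{OPT}$.*

*Proof.* Let $A_{2W}$ be a $(2W/a)$-net of the tails of the rough edges of $E_W$. Since $2W/a=W/(6sb)$, Lemma 9 bounds the length of these edges by $O(s^2\log b)\,W|A_{2W}|$. By Lemma 6, the sum over all $W$ is $O(s^2\log b\cdot a^2\log a)\cdot\mathrm{OPT}$. ∎

**Lemma 11.** *For each threshold $W$, the flat edges of $E_W$ have total length at most $16\,\mathrm{OPT}$.*

*Proof.* A $W$-net of their tails has at most $\mathrm{OPT}/W$ points. It suffices to show, for each net point $o$, that the edges of $E_W$ with tail in $B(o,W)$ have total length at most $16W$.

These edges have both endpoints in $B(o,2W)$. On this ball, flatness of $o$ provides a map $\varphi$ with error at most $\varepsilon:=W/(6b)$. Associate with an edge $(x,y)$ the interval between $\varphi(x)$ and $\varphi(y)$. Call the edge *forward* if $\varphi(x)<\varphi(y)$.

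Suppose that two forward edges $(x,y)$ and $(x',y')$ have intervals of lengths $\lambda$ and $\lambda'$ that overlap in length $\omega>0$. Then
$$|\varphi(x)-\varphi(x')|+|\varphi(y)-\varphi(y')|=\lambda+\lambda'-2\omega.$$
By (4), we get $\lambda+\lambda'-2\varepsilon\le\lambda+\lambda'-2\omega+2\varepsilon$, that is, $\omega\le2\varepsilon$.

Shorten each interval by $\varepsilon$ at both ends. The intervals of forward edges now have disjoint interiors and lie in $[\varphi(o)-2W,\varphi(o)+2W]$. The interval of $(x,y)$ still has length at least $d(x,y)-3\varepsilon\ge d(x,y)/2$. The forward edges therefore have total length at most $8W$. By symmetry, so do the others. ∎

Summing Lemma 11 over the $\lceil\log_bn\rceil$ thresholds and adding the rough and the short edges proves Theorem 7.

**Remark 12.** The first term of (3) is necessary by [CKT99]. A polynomial dependence on $s$ is necessary by [HZZ20], because an $n$-point metric contains no $(n+1)$-star.

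The bound is also independent of the dimension for every fixed $p$-norm with $1<p<\infty$. Translate $o$ to the origin. If $s$ is large enough in terms of $p$, uniform convexity places both $y_2$ and $y_3$ within distance $r/2$ of $-y_1$. Then $d(y_2,y_3)\le r$, so there is no $s$-star.

## 4 Insertion in an arbitrary order

We now prove Theorem 3. Fix a Euclidean instance and a run of an insertion heuristic, and write $|xy|$ for $d(x,y)$. Put
$$b=(\log n)^{1/42},\qquad a=b^{10}.$$
We may assume that $n$, and hence $b$, exceeds a sufficiently large absolute constant. We do not optimize constants.

For each point $v$ other than the first, let $c(v)$ be its insertion cost and $r(v)$ its distance to the earlier points. The final length is $\mathrm{ALG}=\sum_vc(v)$. If $q$ is any point on a segment of the current tour, the triangle inequality gives
$$c(v)\le2|vq|.\tag{5}$$
In particular, $c(v)\le2r(v)$.

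For $W=\mathrm{OPT}/b^j$ with $0\le j<\lceil\log_bn\rceil$, let $V_W=\{v:W/b<r(v)\le W\}$. This set is $(W/b)$-separated, so
$$|V_W|\le b\,\mathrm{OPT}/W.\tag{6}$$
The points outside these sets cost at most $2\,\mathrm{OPT}$ in total. By (6), the sets with $j\le42$ cost $O(b)\cdot\mathrm{OPT}$. From now on, a *threshold* is one of the values $W$ with $j\ge43$, and we write $X=b^{42}W$.

On a line, an expensive insertion extends the part of the line covered by the tour, and later insertions in that part are free. We first show that most points have a line-like neighborhood up to distance $X$. We then show that, in such neighborhoods, little coverage is lost over time.

### 4.1 Regular points

For a threshold $W$, let $S_0=V_W$. For $1\le i\le42$, let $S_i$ be a $b^{i-1}W$-net of $V$. Each $S_i$, including $S_0$, is $b^{i-1}W$-separated. For $i<42$, give each point of $S_i$ a *parent* in $S_{i+1}$ within distance $b^iW$.

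Every $v\in V_W$ thus has a chain of ancestors $v=p_0,p_1,\dots,p_{42}$. We call $v$ *regular* if $p_i$ is $(2b^iW,a)$-flat for every $i$. We call $p_1$ the *center* of $v$.

**Lemma 13.** *The irregular points of all thresholds cost $O(b^{21})\cdot\mathrm{OPT}$ in total.*

*Proof.* Suppose that $p\in S_i$ is $(2b^iW,a)$-flat, where $i<42$. All children of its parent lie in $B(p,2b^iW)$. Their images under $\varphi$ are at least $b^{i-1}W/2$ apart and lie in an interval of length $5b^iW$. Hence a point with a flat child has at most $11b$ children.

Charge each irregular $v$ to the first rough point of its chain. A rough point of $S_i$ is charged by at most $(11b)^i$ points, each of cost at most $2W$. Its charge is thus at most $11^iR$, where $R=2b^iW\le\mathrm{OPT}$. For each of the 43 values of $i$, Lemma 6 bounds the total charge over all thresholds by $O(a^2\log a)\cdot\mathrm{OPT}$. ∎

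**Lemma 14.** *Let $o$ be the center of a regular point of $V_W$. There is a line $\ell$ through $o$ such that*
$$\operatorname{dist}(x,\ell)\le b^{-3}(|ox|+W)\qquad\text{for all }x\in V\cap B(o,X).$$

*Proof.* For $1\le i\le42$, put $W_i=b^iW$. Choose $y_i\in\Gamma$ with $|oy_i|=W_i$, and let $\ell_i$ be the line through $o$ and $y_i$. Since $|op_i|\le W_i$, we have $B(o,W_i)\subseteq B(p_i,2W_i)$.

Let $x\in\Gamma\cap B(o,W_i)$. The triangle $oxy_i$ has perimeter at most $4W_i$. By flatness of $p_i$, one of its triangle inequalities is tight up to $6W_i/a$. By Heron's formula, its area $F$ satisfies $16F^2\le(4W_i)^3\cdot6W_i/a$. Therefore
$$\operatorname{dist}(x,\ell_i)=2F/W_i\le10b^{-5}W_i.$$
If $|ox|\ge W_i/b$, the angle between the line $ox$ and $\ell_i$ is thus at most $20b^{-4}$. Taking $x=y_{i-1}$ gives the same bound for the angle between $\ell_{i-1}$ and $\ell_i$.

Let $\ell=\ell_1$. If $|ox|\le W_1$, then $\operatorname{dist}(x,\ell)\le10b^{-4}W$. Otherwise, $W_{i-1}<|ox|\le W_i$ for some $i\geq 2$, and the angle between $ox$ and $\ell$ is at most $42\cdot20b^{-4}\le b^{-3}$. ∎

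Call $v\in V_W$ *cheap* if $c(v)\le2W/b$. By (6), cheap points cost at most $2\,\mathrm{OPT}$ per threshold. Call $v\in V_W$ *remote* if both edges created by its insertion are longer than $X/2$.

**Lemma 15.** *The remote points of all thresholds cost $O(\mathrm{ALG}/\log b)$ in total.*

*Proof.* Fix $W$ and consider the sum of $\min\{|e|,X/2\}$ over the edges $e$ of the current tour. No insertion decreases this sum, and a remote insertion from $V_W$ increases it by at least $X/2$. Its final value is at most $\mathrm{ALG}$. The remote points of $V_W$ therefore cost at most $2W\cdot2\,\mathrm{ALG}/X=4\,\mathrm{ALG}/\log n$. There are at most $\lceil\log_bn\rceil$ thresholds. ∎

### 4.2 Covering the line by tokens

A point is *active* if it is regular and neither cheap nor remote. The active points with the same threshold $W$ and center $o$ form a *cell*. For each cell, fix the line $\ell$ of Lemma 14 and a unit vector $u$ along it, and put $\pi(y)=\langle y-o,u\rangle$.

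**Creating tokens.** Suppose that an active point $v$ is inserted, and let $vx$ be the shorter of its two new edges. Then $W/b<|vx|\le X/2$. By Lemma 14, the component of $x-v$ orthogonal to $\ell$ has length at most $b^{-3}(|vx|+4W)\le|vx|/10$. We describe the case $\pi(x)>\pi(v)$; the other case is its mirror image. For $f=(x-v)/|vx|$, we obtain
$$\|f-u\|\le1/2\qquad\text{and}\qquad\pi(x)-\pi(v)\ge|vx|/2\ge c(v)/4.\tag{7}$$

For every real $\xi\in[\pi(v),\pi(v)+c(v)/4]$, create a *token* of this cell at position $\xi$. Its *holder* is the edge $(v,x)$, and its *age* is zero. Since $|ov|\le W$ and $c(v)\le2W$, all positions satisfy $|\xi|\le3W/2$.

**Moving tokens.** The holder $(w,z)$ of this token will always satisfy $\pi(w)\le\xi\le\pi(z)$. When any point $y$ is inserted into the holder, the token passes to $(w,y)$ if $\pi(y)\ge\xi$, and to $(y,z)$ otherwise. Its age then increases by $c(y)$. The token *dies* once its age exceeds $bW$. By induction and the triangle inequality, $|vw|+|wz|+|zx|$ is at most $|vx|$ plus the age. A living token therefore satisfies
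$$|vw|+|wz|+|zx|\le|vx|+bW.\tag{8}$$

The *mass* of a set of tokens is the Lebesgue measure of their positions, summed over the points that created them. All position sets considered are finite unions of intervals. The active points cost exactly four times the total mass created. We bound the living and the dead mass separately.

**Lemma 16.** *The holder of a living token at position $\xi$ contains a point $q$ with $\pi(q)=\xi$ and $\operatorname{dist}(q,\ell)\le W/(4b)$. Moreover, the living tokens of a cell have distinct positions.*

*Proof.* By (7) and $\pi(w)-\pi(v)\le W/2$,
$$|wx|\ge\langle x-w,f\rangle=|vx|-\langle w-v,f\rangle\ge|vx|-W/2-|vw|/2.$$
With (8), this gives $|vw|\le(2b+1)W$. Put $\alpha=\xi-\pi(w)$ and $\beta=\pi(z)-\xi$. Then $\alpha\le(2b+2)W$.

By (8), both $w$ and $z$ lie in $B(o,X)$. Lemma 14 and $|ow|\le\alpha+3W/2+\operatorname{dist}(w,\ell)$ yield $\operatorname{dist}(w,\ell)\le2b^{-3}(\alpha+3W)$. In the same way, $\operatorname{dist}(z,\ell)\le2b^{-3}(\beta+3W)$.

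Choose $q=(1-\lambda)w+\lambda z$ with $\lambda\in[0,1]$ and $\pi(q)=\xi$. Then $\lambda\beta=(1-\lambda)\alpha\le\alpha$. By convexity,
$$\operatorname{dist}(q,\ell)\le2b^{-3}(2\alpha+3W)\le W/(4b).$$

Now let $v'$ be an active point of the same cell that is inserted while this token is alive. Since $\operatorname{dist}(v',\ell)\le W/(4b)$, inequality (5) gives
$$c(v')\le2|\pi(v')-\xi|+W/b.$$
As $v'$ is not cheap, $|\pi(v')-\xi|>c(v')/4$. Hence $v'$ creates no token at position $\xi$. ∎

Each cell thus has living mass at most $3W$. By Observation 4, the living mass is at most $3\,\mathrm{OPT}$ per threshold.

**Lemma 17.** *The dead tokens of all thresholds have total mass $O(\mathrm{ALG}/\sqrt b)$.*

*Proof.* For an edge $e$ that appears during the run, let $\mu_W(e)$ be the mass of the living tokens of threshold $W$ that it holds. This value does not change while $e$ exists. Let $e_y$ be the edge into which $y$ is inserted. A dead token has accumulated an age of more than $bW$, so the dead mass is at most
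$$\sum_yc(y)\sum_W\frac{\mu_W(e_y)}{bW}.\tag{9}$$
We bound $\mu_W(e)$ in three ranges of $|e|$. Put $Y=\sqrt b\,W$.

*If $|e|>X$, then $\mu_W(e)=0$.* This follows from (8).

*If $|e|\le Y$, then $\mu_W(e)=O(|e|)$.* By Lemma 16, each contributing cell has its center within distance $2W$ of $e$ and contributes at most $\min\{3W,|e|\}$. All these centers lie within distance $4W+|e|$ of any one of them. By Lemma 14, they lie within distance $W/4$ of its line. As they are $W$-separated, their projections to this line are at least $W/2$ apart. There are therefore $O(1+|e|/W)$ contributing cells, which gives the claim.

*If $Y<|e|\le X$, then $\mu_W(e)=O(Y)$.* Consider the living tokens of threshold $W$ on $e$, and let $e_0$ be the edge on which the earliest of them was created. Let $e_0,e_1,\dots,e_k=e$ be the successive holders of that token, where $e_i$ arises from $e_{i-1}$ by an insertion of cost $c_i$. Then $|e_0|\le X$ and $\sum_ic_i\le bW$. Every edge arises from a unique earlier edge, so each token under consideration was created on some $e_i$.

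Let $m$ be the last index with $|e_m|\le Y$, or $m=0$ if there is none. The tokens under consideration that were created on $e_0,\dots,e_m$ have mass $O(Y)$. If $|e_m|\le Y$, this follows from the previous case. Otherwise, they come from a single insertion and have mass at most $W/2$.

Put $g_i=\max\{|e_i|,Y\}$. For $i>m$, we have $g_i=|e_i|\le g_{i-1}(1+c_i/Y)$. If tokens are created on $e_i$, then $e_i$ is the shorter of two new edges, and this bound improves by a factor of 2. Let $N$ be the number of such indices $i>m$. Then
$$Y\le g_k\le2^{-N}X\exp(bW/Y),$$
so $N\le42\log b+2\sqrt b$. Each of these $N$ insertions creates mass at most $W/2$. Hence $\mu_W(e)=O(Y)$.

Finally, fix $e$. The thresholds $W\ge|e|$ contribute a geometric series of sum $O(1/b)$ to the inner sum of (9). At most 42 thresholds satisfy $W<|e|\le b^{42}W$, and each contributes $O(1/\sqrt b)$. The others contribute nothing. Since $\sum_yc(y)=\mathrm{ALG}$, the lemma follows. ∎

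*Proof of Theorem 3.* By Lemmas 16 and 17, the active points cost at most $12\lceil\log_bn\rceil\,\mathrm{OPT}+O(\mathrm{ALG}/\sqrt b)$. Adding the cheap, irregular, and remote points, as well as those set aside at the start of the section, gives
$$\mathrm{ALG}\le\bigl(14\lceil\log_bn\rceil+O(b^{21})\bigr)\,\mathrm{OPT}+O(\mathrm{ALG}/\log b).$$
For large $n$, the last term is at most $\mathrm{ALG}/2$. Since $b^{21}=\sqrt{\log n}$ and $\log_bn=42\log n/\log\log n$, the theorem follows. ∎

**AI disclosure.** This paper was written by an AI system. Its proofs have not been independently reviewed.
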